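\documentclass[11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[equation]{Remarks}
\newcommand{\cS}{\mathcal S}
\newcommand{\sdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Po}{Po}

\title{A Berry--Esseen Theorem for the Number of Distinct\\
Consecutive Sums of a Random Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In connection with a question of Erd\H{o}s and Harzheim, Konieczny showed that the sums of
consecutive terms of a random permutation of $1,\ldots,n$ take about $(1+e^{-2})n^2/4$ distinct
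values. We determine the fluctuations of this number. Its variance is asymptotic to
$(8e^{-2}-3e^{-4}-1)n^3/24$, and it is asymptotically normal with an error of at most $n^{-1/2}$
times a power of $\log n$. Both facts follow from an approximation by an explicit linear rank
statistic. The main tool is a coupling that translates almost all partial sums of a random
ordering by a prescribed amount. It also gives a concentration inequality for the set of
partial sums.
\end{abstract}

\section{Introduction}\label{sec1}
Let $a=(a_1,\ldots,a_n)$ be a uniformly distributed permutation of $\{1,\ldots,n\}$, where
$n\geq2$. Put
\[
\mu=\frac{n+1}{2},\qquad N=n\mu,\qquad S_j=a_1+\cdots+a_j\quad(0\leq j\leq n),
\]
and let
\[
D_n=\bigl|\{S_v-S_u:\ 0\leq u<v\leq n\}\bigr|
\]
be the number of distinct sums of consecutive terms of $a$. Erd\H{o}s and Harzheim noticed that
the identity permutation has only $o(n^2)$ such sums, and \citet{Erdos} asked whether the same is
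true of all permutations. A negative answer is implicit in the work of \citet{Hegyvari}. The
typical case was treated by \citet{Konieczny}, who proved that
\begin{equation}\label{lln}
D_n/n^2\longrightarrow(1+e^{-2})/4\qquad\text{in probability.}
\end{equation}
This gives $\Var D_n=o(n^4)$. As far as we know, the order of the variance and the limit law have
remained open. For the number of distinct \emph{partial} sums of a random ordering of a finite
abelian group, a law of large numbers is due to \citet{Beker} and a central limit theorem is given
in \citet{GroupCLT}. That statistic counts the $n$ partial sums themselves, whereas $D_n$ counts
their differences.

In this paper we solve the fluctuation problem for $D_n$. We show that, with very high
probability,
\begin{equation}\label{intro}
D_n=\frac{1+e^{-2}}{4}\,n^2-\sum_{i=1}^n\bigl(e^{-2t_i}+e^{-2(1-t_i)}\bigr)(a_i-\mu)
+O\bigl(n(\log n)^{55}\bigr),
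\end{equation}
where $t_i=i/(n+1)$. The sum on the right is a linear rank statistic of order $n^{3/2}$. The
theorem of \citet{Bolthausen} then gives a normal approximation for $D_n$ whose error is at most
$n^{-1/2}$, apart from a logarithmic factor.

The difficulty is that $D_n$ does not depend on $a$ in a local way. An exchange of two entries
moves all partial sums between them, and so it typically alters a positive proportion of the
consecutive sums. For this reason neither the couplings of \citet{Bolthausen} nor the
concentration inequality of \citet{Maurey} can be applied directly. Our main observation is that
such a displacement can be undone, without changing the distribution, by rearranging a few entries
near the two ends of the displaced segment.

The theorems are stated in Section~\ref{sec2}. Section~\ref{sec3} gives the construction just
mentioned (Lemma~\ref{coupling}), which is then used twice. In Section~\ref{sec4} it yields a
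concentration inequality for the set $\{S_0,\ldots,S_n\}$. In Section~\ref{sec5} it shows that the
number of representations of an integer as a consecutive sum is Poisson distributed up to an error
$n^{-1+o(1)}$. The use of binomial moments at that point follows \citet{Konieczny}, who estimated
the joint probability of a fixed number of well separated representations with relative error
$O(n^{-1/40})$. In Section~\ref{sec6} we combine the two results to obtain a general form of
(\ref{intro}), and in Section~\ref{sec7} we deduce the normal approximation.

\section{The results}\label{sec2}
We begin with some notation. For a finite sequence $b$ of positive integers let $\cS(b)$ be the
set of its partial sums, including $0$ and the total sum. Thus $\cS=\cS(a)$ is a subset of
$\Omega=\{0,\ldots,N\}$. For $Q\subset\Omega$ and $s\geq1$ let
\[
R_Q(s)=|\{z\in Q:\ z+s\in Q\}|,\qquad R(s)=R_{\cS}(s).
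\]
Given $f:\mathbb N_0\to[-1,1]$, we study
\[
T_f=\sum_{s=1}^N f(R(s)).
\]
The choice $f(r)=1_{\{r\geq1\}}$ gives $T_f=D_n$. Let $\Po(\lambda)$ denote a Poisson variable
with mean $\lambda$ and define
\begin{gather*}
\psi(\lambda)=Ef(\Po(\lambda)),\qquad w(t)=\psi(2t)+\psi(2-2t),\qquad
\Lambda_f=\sum_{i=1}^n w(t_i)(a_i-\mu),\\
m_f=\frac14\int_0^2\psi(\lambda)\,d\lambda,\qquad
\sigma_f^2=\frac1{12}\Bigl\{\int_0^1w^2\,dt-\Bigl(\int_0^1w\,dt\Bigr)^2\Bigr\}.
\end{gather*}
Finally, $\sdiff$ is the symmetric difference of sets, and $\Phi$ is the distribution function of
the standard normal law.

We start with the concentration inequality.

\begin{theorem}\label{thconc}
There are positive absolute constants $K_1$ and $K_2$ with the following property. If $g$ is a
real function on the subsets of $\Omega$ such that $|g(Q)-g(Q')|\leq|Q\sdiff Q'|$ for all $Q,Q'$,
then
\begin{equation}\label{conc}
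P\bigl(|g(\cS)-Eg(\cS)|>\sqrt n\,(\log n)^{10}\bigr)\leq K_1\exp\bigl(-K_2(\log n)^4\bigr).
\end{equation}
\end{theorem}

The second theorem reduces $T_f$ to the linear rank statistic $\Lambda_f$.

\begin{theorem}\label{thlin}
There are positive absolute constants $K_3$, $K_4$ and $K_5$ such that, for every
$f:\mathbb N_0\to[-1,1]$,
\begin{equation}\label{lin}
P\bigl(|T_f-m_fn^2-\Lambda_f|>K_3\,n(\log n)^{55}\bigr)\leq K_4\exp\bigl(-K_5(\log n)^4\bigr).
\end{equation}
\end{theorem}

From it we obtain the normal approximation.

\begin{theorem}\label{thbe}
(a) Uniformly in $f:\mathbb N_0\to[-1,1]$,
\begin{equation}\label{moments}
ET_f=m_fn^2+O\bigl(n(\log n)^{55}\bigr),\qquad
\Var T_f=\sigma_f^2n^3+O\bigl(n^{5/2}(\log n)^{55}\bigr).
\end{equation}
If $\sigma_f>0$, there is a constant $K_6$, depending only on $\sigma_f$, such that
\begin{equation}\label{be}
\sup_{z\in\mathbb R}\Bigl|P\Bigl(\frac{T_f-m_fn^2}{\sigma_fn^{3/2}}\leq z\Bigr)-\Phi(z)\Bigr|
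\leq K_6\,\frac{(\log n)^{55}}{\sqrt n}.
\end{equation}
(b) In particular, (\ref{moments}) and (\ref{be}) hold for $T_f=D_n$ with
\[
m_f=\frac{1+e^{-2}}4,\qquad \sigma_f^2=\frac{8e^{-2}-3e^{-4}-1}{24}=0.001155\ldots.
\]
\end{theorem}

\begin{rems}
(a) Suppose that $f\neq0$ has finite support. Then $\psi(\lambda)=e^{-\lambda}p(\lambda)$ with a
nonzero polynomial $p$. Hence $w$ extends to an entire function that is unbounded on $\mathbb R$,
and so $\sigma_f>0$. Consider the numbers of integers in $\{1,\ldots,N\}$ with exactly
$0,1,\ldots,r$ representations, for fixed $r$. By the Cram\'er--Wold device they are jointly
asymptotically normal, with a nonsingular covariance matrix.

(b) The factor $\sqrt n$ in (\ref{conc}) cannot be replaced by a smaller power of $n$. Indeed,
$g(Q)=|Q\cap[0,N/2]|$ satisfies $g(\cS)>j$ if and only if $S_j\leq N/2$. By the central limit
theorem for sampling without replacement, $g(\cS)$ fluctuates on the scale $\sqrt n$.

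(c) The powers of $\log n$ have not been optimized. We expect the true order of the left-hand side
of (\ref{be}) for $D_n$ to be $n^{-1/2}$, but we neither remove the logarithm nor prove a lower
bound of that order.
\end{rems}

The following conventions apply in all proofs. The letters $c$ and $C$ stand for positive absolute
constants that may change from line to line, and the constants in $O(\cdot)$ are absolute. By
enlarging the constants in the theorems we may assume that $n$ is large. We put
\[
\ell=\log n,\qquad L=\lceil\ell^5\rceil,\qquad W=nL.
\]
A quantity is called \emph{negligible} if its absolute value is at most $C\exp(-c\ell^4)$, and
$\eta$ denotes any such quantity. It stays negligible after multiplication by $\exp(O(\ell^2))$.
An event is negligible if its probability is.

\section{Construction of the basic coupling}\label{sec3}
We first exclude some atypical configurations. Call $Q\subset\Omega$ \emph{sparse} if every
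interval $[x,x+W]$ contains at most $4L$ points of $Q$. Call $Q$ \emph{regular} if
\[
R_Q(s)\leq L^2\quad\text{for all }s\geq1,\qquad
|\{(y,y')\in Q^2:\ y+y'=t\}|\leq L^2\quad\text{for all }t.
\]
Both properties pass to subsets. We shall use the inequality of \citet{Hoeffding63} for sampling
without replacement: if $Y$ is the sum of $m$ given entries of $a$, then
\begin{equation}\label{hoeff}
P(|Y-m\mu|\geq t)\leq2\exp\bigl(-2t^2/(mn^2)\bigr),\qquad t>0.
\end{equation}

\begin{lemma}\label{regular}
Outside a negligible event, $\cS$ is sparse and regular.
\end{lemma}

\begin{proof}
If $\cS$ is not sparse, then some $4L$ consecutive entries have sum at most $W$. Since
$4L\mu\geq2W$, this has probability at most $2ne^{-L/2}$ by (\ref{hoeff}).

For regularity we expose the entries one at a time, as in \citet{Konieczny}. Fix $s$ and write
$\cS_j=\{S_0,\ldots,S_{j-1}\}$. Let $Y$ be the number of $j\in\{1,\ldots,n\}$ for which $\cS_j$ is
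sparse and $S_j-s\in\cS_j$. Given $a_1,\ldots,a_{j-1}$, at most $4L$ values of $a_j$ cause $j$ to
be counted. Therefore
\[
Ee^{Y}\leq\prod_{j=1}^n\Bigl(1+\frac{4L(e-1)}{n-j+1}\Bigr)\leq e^{8L(1+\ell)},
\]
and $\{Y>L^2/3\}$ is negligible. If $\cS$ is sparse, then $R(s)=Y$. The same estimate holds for
the variable $Y'$ defined with $t-S_j$ in place of $S_j-s$, and for sparse $\cS$ the equation
$y+y'=t$ has at most $1+2Y'$ solutions in $\cS^2$. It remains to sum over $s\leq N$ and
$0\leq t\leq2N$.
\end{proof}

Let $B\subset\{1,\ldots,n\}$ have sum $M$. Define $\delta(B)$ as the least number with the
following property: for every $v\in\{1,\ldots,n\}$ there is a coupling of two uniformly
distributed orderings $b$ and $b'$ of $B$ such that
\begin{equation}\label{agree}
\cS(b)\cap[W,M-W]=\bigl(v+\cS(b')\bigr)\cap[W,M-W]
\end{equation}
with probability at least $1-\delta(B)$. If $M<2W$, the interval is empty and $\delta(B)=0$.

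We want to show that $\delta(B)$ is usually very small, and we first describe the idea. Both
orderings are built from the two ends inwards, always with the same numbers. As soon as the left
part of $b$ exceeds the left part of $b'$ by exactly $v$, we can fill the middle of both in the
same way. A number may be put on the left in one ordering and on the right in the other. This lets
us keep the difference of the left parts within $n$ of its target, much as one advances the lagging
process in the coupling proof of the renewal theorem [see \citet{Lindvall}].

To hit the target exactly we use the subset sums of about $\log n$ random numbers. The next lemma
shows that these are smoothly distributed. Second moment arguments of this kind are well known
[cf.\ \citet{IN}].

\begin{lemma}\label{subset}
Let $k=\lceil5\ell\rceil$, let $x_1,y_1,\ldots,x_k,y_k$ be independent and uniform on
$\{1,\ldots,n\}$, and put $Z(\epsilon)=\sum_i\epsilon_i(y_i-x_i)$. Given the $x_i$ and $y_i$, let
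$q$ be the probability function of $Z(\epsilon)$ for $\epsilon$ uniform on $\{0,1\}^k$. Then, for
every integer $d$ with $|d|\leq n$,
\[
E\sum_z|q(z)-q(z-d)|\leq Ck^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\varphi(\theta)=Ee^{2\pi i\theta x_1}$. We have $|\varphi(\theta)|^2\leq1-cn^2\theta^2$ for
$|\theta|\leq1/n$, and $|\varphi(\theta)|\leq1/(2n|\theta|)\leq1/2$ for
$1/n\leq|\theta|\leq1/2$. Parseval's identity gives
\begin{align*}
E\sum_z|q(z)-q(z-d)|^2
&=\int_{-1/2}^{1/2}|1-e^{2\pi i\theta d}|^2\Bigl(\frac{1+|\varphi(\theta)|^2}2\Bigr)^k d\theta\\
&\leq\int_{\mathbb R}(2\pi n\theta)^2e^{-ckn^2\theta^2}\,d\theta+4(5/8)^k
\leq\frac{C}{nk^{3/2}}.
\end{align*}
The law $q$ has variance at most $kn^2/4$. By Chebyshev's inequality, the $z$ at distance more
than $(k+1)n$ from its mean contribute at most $1/(2k)$ to $\sum_z|q(z)-q(z-d)|$. To the remaining
$O(kn)$ values of $z$ we apply the Cauchy--Schwarz inequality.
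\end{proof}

We come to the basic coupling.

\begin{lemma}\label{coupling}
Let $0\leq m\leq n$, and let $B$ be a uniformly distributed subset of $\{1,\ldots,n\}$ of size
$m$. Then $E\delta(B)$ is negligible.
\end{lemma}

\begin{proof}
Take $B=\{a_1,\ldots,a_m\}$ and fix $v$. We draw the numbers $a_1,a_2,\ldots$ in this order and
place each of them in two rows, which will become $b$ and $b'$. Each row has $m$ places. To put a
number \emph{on the left} (\emph{on the right}) means to put it in the first (last) empty place of
the row. Let $\alpha$ and $\alpha'$ be the current sums of the numbers put on the left in the two
rows, and let $d=\alpha-\alpha'-v$. Initially $|d|\leq n$. With $k$ as in Lemma~\ref{subset}, a
\emph{round} consists of two steps.

\emph{Step 1.} Draw $2k$ numbers and call them $x_1,y_1,\ldots,x_k,y_k$. Given all that has
happened so far, choose $\epsilon$ and $\epsilon'$, each uniform on $\{0,1\}^k$, coupled so as to
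maximize the probability that $d+Z(\epsilon)=Z(\epsilon')$. For $i=1,\ldots,k$, put $x_i$ on the
left and $y_i$ on the right in the first row if $\epsilon_i=0$, and do the opposite if
$\epsilon_i=1$. Treat the second row in the same way, using $\epsilon'$. This adds
$Z(\epsilon)-Z(\epsilon')$ to $d$. If now $d=0$, we stop and declare success.

\emph{Step 2.} As long as $d>n$, draw a number and put it on the right in the first row and on the
left in the second. As long as $d<-n$, do the same with the rows interchanged. Each such move
reduces $|d|$ by the number drawn. At the end we again have $|d|\leq n$.

After Step 1 we have $|d|\leq(k+1)n$. Hence the numbers drawn in one round have sum at most
$(3k+1)n$. We allow at most $r=\lfloor L/(3k+1)\rfloor\geq c\ell^4$ rounds, so the sum of all
numbers drawn is at most $W$. In particular, at most $\sqrt{2W}$ numbers are drawn.

The evolution of $d$ is defined without reference to $m$ or $B$. Given the history before a round,
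the law of the next $2k$ numbers is within total variation distance $2k(\sqrt{2W}+2k)/n=o(1)$ of
the law of $2k$ independent uniform numbers. By Lemma~\ref{subset}, the round succeeds with
conditional probability at least $1/2$. Therefore
\begin{equation}\label{fail}
P(\text{no success})\leq2^{-r}.
\end{equation}

Now condition on $B$ and suppose that its sum $M$ is at least $2W$. Then only elements of $B$ have
been drawn. We complete both rows by drawing the remaining elements of $B$ and filling the empty
places from left to right.

Each completed row is a uniformly distributed ordering of $B$. To see this, regard Step 1, each
move of Step 2, and the completion as single operations. Given $B$ and the history, an operation
fills a known set of places of the row with a uniformly distributed tuple of distinct unused
elements of $B$. For Step 1 this holds because each of $\epsilon$ and $\epsilon'$, taken alone, is
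independent of the history and of the $x_i$ and $y_i$. Hence, for any fixed ordering $b^*$ of $B$,
\[
1\{\text{the filled places of the row agree with }b^*\}\big/(\text{number of empty places})!
\]
is a martingale, and it starts at $1/m!$.

In the case of success we have $\alpha=v+\alpha'$ before the completion, and the two rows are
completed by the same sequence. So $\cS(b)$ and $v+\cS(b')$ coincide on $[\alpha,M-\omega]$, where
$\omega$ is the sum of the numbers put on the right in the first row. Since $\alpha,\omega\leq W$,
this implies (\ref{agree}). Summing (\ref{fail}) over $v$, we get $E\delta(B)\leq n2^{-r}$.
\end{proof}

\section{Proof of Theorem \ref{thconc}}\label{sec4}
We follow the martingale method of \citet{Maurey}, with Lemma~\ref{coupling} in place of a
transposition. Let $\mathcal F_i=\sigma(a_1,\ldots,a_i)$ and
\[
\xi_i=E(g(\cS)\mid\mathcal F_i)-E(g(\cS)\mid\mathcal F_{i-1}).
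\]
Fix $i$, let $I$ be uniform on $\{i,\ldots,n\}$ and independent of $a$, and put
\[
\tilde a=(a_1,\ldots,a_{i-1},\ a_{i+1},\ldots,a_I,\ a_i,\ a_{I+1},\ldots,a_n).
\]
Given $\mathcal F_i$, the last $n-i+1$ entries of $\tilde a$ are in uniformly random order. Thus
$\tilde a$ is a uniform permutation, and
\begin{equation}\label{incr}
\xi_i=E\bigl(g(\cS(a))-g(\cS(\tilde a))\mid\mathcal F_i\bigr).
\end{equation}

Condition in addition on $I$ and on $a_{I+1},\ldots,a_n$. This determines the set
$B=\{a_{i+1},\ldots,a_I\}$ and its sum $M$, and leaves the order of $B$ uniform. The difference of
the two conditional expectations may be computed with any coupling of the orders of $B$ in $a$ and
in $\tilde a$. We take the coupling in the definition of $\delta(B)$ with $v=a_i$, using $b'$ in
$a$ and $b$ in $\tilde a$.

When (\ref{agree}) holds, the two sets of partial sums can differ only in
\[
S_{i-1}+\bigl([0,W]\cup[M-W,M+v]\bigr).
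\]
This set is covered by three intervals of length $W$. So, if both sets of partial sums are sparse,
their symmetric difference has at most $24L$ points. In every case it has at most $2n$ points. It
follows from (\ref{incr}) that
\[
|\xi_i|\leq24L+2n\,E\bigl(\delta(B)+1\{\cS(a)\text{ not sparse}\}
+1\{\cS(\tilde a)\text{ not sparse}\}\mid\mathcal F_i\bigr).
\]
Given $I$, the set $B$ is uniform among the sets of size $I-i$. By Lemmas \ref{regular} and
\ref{coupling} and Markov's inequality, the event $\{|\xi_i|>25L\}$ is negligible.

Let $\xi_i'=\xi_i1\{|\xi_i|\leq25L\}$ and $\xi_i''=\xi_i'-E(\xi_i'\mid\mathcal F_{i-1})$. Since
$|\xi_i|\leq2n$, the quantity $E|\xi_i-\xi_i''|\leq2E|\xi_i-\xi_i'|$ is negligible. Hence
$|\sum_i(\xi_i-\xi_i'')|\leq1$ outside a negligible event. The $\xi_i''$ are martingale
differences bounded by $50L$, so the inequality of \citet{Azuma} gives
\[
P\Bigl(\Bigl|\sum_i\xi_i''\Bigr|>\sqrt n\,\ell^{10}-1\Bigr)
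\leq2\exp\Bigl(-\frac{(\sqrt n\,\ell^{10}-1)^2}{2n(50L)^2}\Bigr)\leq2e^{-c\ell^{10}}.
\]
As $\sum_i\xi_i=g(\cS)-Eg(\cS)$, this proves (\ref{conc}).\qed

\section{Poisson approximation for the number of representations}\label{sec5}
For $X\subset\{1,\ldots,N-1\}$ put $\rho(X)=P(X\subset\cS)$. The \emph{gaps} of $X$ are the
$|X|+1$ differences of successive points of $X\cup\{0,N\}$. A gap is \emph{long} if it is at least
$W$, and \emph{short} otherwise. Let $\nu(X)$ be the number of short gaps. A point of $\Omega$ is
\emph{far from} $X$ if its distance from $X\cup\{0,N\}$ is at least $W$. Adding such a point to
$X$ leaves $\nu(X)$ unchanged, and adding any other point increases $\nu(X)$ by at most $2$.

The following lemma is a local renewal theorem for the partial sums of $a$. Renewal theorems for
sampling without replacement go back to \citet{Neyman}.

\begin{lemma}\label{corr}
Let $|X|=k\leq3\ell$.

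(a) If $\nu(X)=0$, then $\rho(X)=\mu^{-k}\bigl(1+O(L^2/n)\bigr)$.

(b) In all cases, $\rho(X)\leq2\mu^{-k}L^{2\nu(X)}$.
\end{lemma}

\begin{proof}
The number $n!\,\rho(X)$ counts the permutations that split into $k+1$ consecutive blocks whose
sums are the gaps of $X$. Reordering the blocks shows that $\rho(X)$ is a symmetric function of
the gaps.

(a) We first show that $\rho(X)$ changes negligibly if two gaps $h,h'$ are replaced by $h+1,h'-1$,
provided that $h$ and $h'-1$ are long. By symmetry we may assume that these are the first two gaps.
Put $M=h+h'$, and decompose according to the index $j$ with $S_j=M$. The event
\[
\{S_j=M,\ X\cap[M,N]\subset\cS\}
\]
and the set $B_j=\{a_1,\ldots,a_j\}$ are determined by $a_{j+1},\ldots,a_n$. Given these entries,
the order of $B_j$ is uniform. Since $h+1\in[W,M-W]$, relation (\ref{agree}) with $v=1$ shows
that, on the above event, the conditional probabilities of $h\in\cS$ and of $h+1\in\cS$ differ by
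at most $\delta(B_j)$. The change in $\rho$ is therefore at most $\sum_jE\delta(B_j)$, which is
negligible by Lemma~\ref{coupling}.

Any two sets of the same size without short gaps are connected by at most $N$ such replacements.
Hence, if $\nu(X)=0$, the values $\rho(X\cup\{x\})$ for the points $x$ far from $X$ agree up to
negligible terms. There are $N+O((k+1)W)$ such points. If $\cS$ is sparse, it contains
$n+O((k+1)L)$ of them. By Lemma~\ref{regular},
\[
\sum_{x\text{ far from }X}\rho(X\cup\{x\})=\bigl(n+O((k+1)L)\bigr)\rho(X)+\eta.
\]
Since $N=n\mu$, each $x$ far from $X$ satisfies
\[
\rho(X\cup\{x\})=\mu^{-1}\bigl(1+O((k+1)L/n)\bigr)\rho(X)+\eta.
\]
We iterate this, starting from $\rho(\emptyset)=1$. As $k^2\leq L$ and $\mu^k\leq e^{3\ell^2}$,
assertion (a) follows.

(b) We use induction on $\nu(X)$, the case $\nu(X)=0$ being covered by (a). By symmetry we may
assume that the first gap $h$ is short and that the second gap is the largest one. The latter is
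at least $N/(k+1)$, so it is long. Hence $X'=X\setminus\{h\}$ has $\nu(X')=\nu(X)-1$.

Condition on $X'\subset\cS$ and on the set $B$ of entries that fill the first gap of $X'$. Then
$|B|\geq\mu/(k+1)$, and $B$ is in uniform order. So the event $S_j=h$ has conditional probability
at most $1/(|B|-j+1)$ for $j\leq4L$. If $\cS$ is sparse, $S_j=h$ is impossible for larger $j$.
Thus
\[
\rho(X)\leq\frac{4L}{\mu/(k+1)-4L}\,\rho(X')+P(\cS\text{ not sparse})
\leq\frac{L^2}{2\mu}\,\rho(X')+\mu^{-k},
\]
and the induction hypothesis gives (b).
\end{proof}

From now on let $\lambda_s=(N-s)/\mu^2$, so that $0\leq\lambda_s<2$ for $1\leq s\leq N$. We write
$\Delta u(r)=u(r+1)-u(r)$.

\begin{proposition}\label{poisson}
Let $W\leq s<N$. Let $Y=\emptyset$, or let $Y=\{y\}$ with $W\leq y\leq N-W$ and
$s\notin\{y,N-y\}$. Then, for every $u:\mathbb N_0\to[-1,1]$,
\[
E\bigl(u(R(s))\mid Y\subset\cS\bigr)=Eu(\Po(\lambda_s))+O(L^{11}/n).
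\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of $z\in\{0,\ldots,N-s\}$ such that $z$ and $z+s$ are both far from $Y$.
Put
\[
R^*=|\{z\in\Gamma:\ z,z+s\in\cS\}|,\qquad \gamma=|\Gamma|/\mu^2,\qquad \kappa=L^{10}/n.
\]
Only $O(W)$ values of $z$ are excluded from $\Gamma$. So $\gamma=\lambda_s+O(L/n)$, and clearly
$\gamma<2$. By our assumptions on $s$, no pair $\{z,z+s\}$ is contained in $Y\cup\{0,N\}$, and at
most six pairs meet this set. Lemma~\ref{corr} therefore gives
\begin{equation}\label{star}
P\bigl(R(s)\neq R^*\mid Y\subset\cS\bigr)\leq C\bigl(W\mu^{-2}L^8+\mu^{-1}L^4\bigr)\leq\kappa.
\end{equation}

Let $J=\lceil\ell\rceil$. For $0\leq j\leq J$ consider the binomial moments
\[
\beta_j=E\Bigl(\binom{R^*}{j}\Bigm|Y\subset\cS\Bigr)
=\sum_{Z\subset\Gamma,\ |Z|=j}\frac{\rho\bigl(Y\cup Z\cup(Z+s)\bigr)}{\rho(Y)}.
\]
We claim that
\begin{equation}\label{binom}
\Bigl|\beta_j-\frac{\gamma^j}{j!}\Bigr|\leq CJ\kappa\,\frac{3^j}{j!}.
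\end{equation}

Suppose that at most $J$ elements of $\Gamma$ are chosen one after another. Call a choice $z$
\emph{close} if $\{z,z+s\}$ is at distance less than $W$ from the pair belonging to an earlier
choice. At each stage there are at most $8JW$ close choices, and
\begin{equation}\label{kappa}
8JW\mu^{-2}L^8\leq\kappa,\qquad J\mu^{-1}L^4\leq\kappa.
\end{equation}
Call $Z$ \emph{separated} if the pairs $\{z,z+s\}$, $z\in Z$, are at mutual distances at least
$W$. The number of separated sets of size $j$ lies between $\max(\gamma-\kappa,0)^j\mu^{2j}/j!$
and $\gamma^j\mu^{2j}/j!$. Since $s\geq W$, Lemma~\ref{corr}(a) applies to each of them. So their
contribution to $\beta_j$ is $(\gamma^j+O(3^j\kappa))/j!$.

To treat the other sets, split $Z$ into maximal arithmetic progressions of difference $s$. Let
$Z_0$ be the set of their first terms, and let $h=|Z_0|$. The pairs $\{z,z+s\}$, $z\in Z_0$, are
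disjoint, and $Z\cup(Z+s)$ consists of these pairs and $j-h$ further points. Each $Z_0$ arises
from at most $J^{j-h}$ sets $Z$ of size $j$. Enumerate $Z_0$ in any of the $h!$ possible ways, and
suppose that $t$ of the choices are close. Then Lemma~\ref{corr} gives
\[
\frac{\rho\bigl(Y\cup Z\cup(Z+s)\bigr)}{\rho(Y)}\leq3\,\mu^{-2h}L^{8t}\,(\mu^{-1}L^4)^{j-h}.
\]
If $Z$ is not separated, then either $h<j$, or $h=j$ and $t\geq1$ for every enumeration. By
(\ref{kappa}), these sets contribute at most
\[
3\,\frac{(\gamma+\kappa)^j-\gamma^j}{j!}+3\sum_{h<j}\frac{(\gamma+\kappa)^h}{h!}\,\kappa^{j-h}
\]
to $\beta_j$. Using $1/h!\leq J^{j-h}/j!$, we obtain (\ref{binom}).

Finally, Newton's formula with remainder reads
\[
u(r)=\sum_{j<J}\binom rj\Delta^ju(0)+\sum_{i=0}^{r-J}\binom{r-1-i}{J-1}\Delta^Ju(i).
\]
Since $|\Delta^ju|\leq2^j$, the last sum is at most $2^J\binom rJ$ in absolute value. The binomial
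moments of $\Po(\gamma)$ are $\gamma^j/j!$. So (\ref{binom}) yields
\[
\bigl|E\bigl(u(R^*)\mid Y\subset\cS\bigr)-Eu(\Po(\gamma))\bigr|
\leq CJ\kappa\sum_{j<J}\frac{6^j}{j!}+C\,\frac{6^J}{J!}\leq\frac{CL^{11}}n.
\]
Together with (\ref{star}) and the bound
$|Eu(\Po(\gamma))-Eu(\Po(\lambda_s))|\leq2|\gamma-\lambda_s|$, this completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thlin}}\label{sec6}
Fix $f$. For $\lambda\geq0$ we have $\psi^{(j)}(\lambda)=E\Delta^jf(\Po(\lambda))$, and so
$|\psi^{(j)}(\lambda)|\leq2^j$. Define
\[
\phi_s(r)=f(r)-\psi(\lambda_s)-\psi'(\lambda_s)(r-\lambda_s),\qquad
F(Q)=\sum_{s=1}^N\phi_s(R_Q(s)).
\]
Then $\Delta\phi_s=\Delta f-\psi'(\lambda_s)$, so that
\begin{equation}\label{centred}
|\Delta\phi_s|\leq4,\qquad E\Delta\phi_s(\Po(\lambda_s))=0.
\end{equation}
Moreover,
\begin{equation}\label{decomp}
T_f=\sum_{s=1}^N\psi(\lambda_s)+V+F(\cS),\qquad\text{where}\quad
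V=\sum_{s=1}^N\psi'(\lambda_s)\bigl(R(s)-\lambda_s\bigr).
\end{equation}
The first term is a Riemann sum and equals $m_fn^2+O(n)$. Since $\sum_sR(s)=N$, the variables $V$
and $F(\cS)$ are always $O(n^2)$, and the same is true of $\Lambda_f$.

We shall show that $V$ is close to $\Lambda_f$ and that $F(\cS)$ is small.

\begin{lemma}\label{smooth}
Outside a negligible event, $|V-\Lambda_f|\leq CL^2n$.
\end{lemma}

\begin{proof}
Put $\chi(x)=\psi'((N-x)/\mu^2)$ for $0\leq x\leq N$. Then $\chi$, $\chi'$ and $\chi''$ are
$O(1)$, $O(n^{-2})$ and $O(n^{-4})$ respectively, and
\[
V=\sum_{0\leq u<v\leq n}\chi(S_v-S_u)-\sum_{s=1}^N\lambda_s\chi(s).
\]
By (\ref{hoeff}) we have $\max_j|S_j-j\mu|\leq Ln^{3/2}$ outside a negligible event. In that case
a Taylor expansion of $\chi$ about $(v-u)\mu$ gives
\[
\sum_{u<v}\chi(S_v-S_u)=\sum_{k=1}^n(n+1-k)\chi(k\mu)+\sum_{i=1}^nc_i(a_i-\mu)+O(L^2n),
\]
where $c_i=\sum_{u<i\leq v}\chi'((v-u)\mu)$. The first sum on the right and
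$\sum_s\lambda_s\chi(s)$ are both equal to $\mu^{-2}\int_0^N(N-x)\chi(x)\,dx+O(n)$.

Further, $\chi'(k\mu)=-4n^{-2}\psi''(2-2k/n)+O(n^{-3})$. Hence
\begin{align*}
c_i&=-4\int_0^{t_i}\!\int_{t_i}^1\psi''(2-2y+2x)\,dy\,dx+O(1/n)\\
&=w(t_i)-\psi(0)-\psi(2)+O(1/n).
\end{align*}
As $\sum_i(a_i-\mu)=0$, we conclude that $\sum_ic_i(a_i-\mu)=\Lambda_f+O(n)$.
\end{proof}

Lemma~\ref{smooth} and $E\Lambda_f=0$ give $EV=O(L^2n)$. Proposition~\ref{poisson} with
$Y=\emptyset$ applies to all but $W$ values of $s$, and it gives
$ET_f=\sum_s\psi(\lambda_s)+O(L^{11}n)$. So, by (\ref{decomp}),
\begin{equation}\label{meanF}
EF(\cS)=O(L^{11}n).
\end{equation}

A point of $\cS$ takes part in $n$ differences, so the trivial bound for its effect on $F$ is of
order $n$. This is too large for a direct use of Theorem~\ref{thconc}. In the spirit of
\citet{KimVu}, we therefore apply that theorem first to the increments of $F$. For $0<x<N$ and
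$Q\subset\Omega$ put
\[
H_x(Q)=\sum_{y\in Q\setminus\{x\}}\Delta\phi_{|x-y|}\bigl(R_{Q\setminus\{x\}}(|x-y|)\bigr).
\]

\begin{lemma}\label{determ}
Let $Q$ and $Q'$ be regular.

(a) $|H_x(Q)-H_x(Q')|\leq12L^2|Q\sdiff Q'|$ for $0<x<N$.

(b) For every $U\subset Q\setminus\{0,N\}$,
\[
\Bigl|F(Q)-F(Q\setminus U)-\sum_{x\in U}H_x(Q)\Bigr|\leq16L^2|U|^2.
\]
\end{lemma}

\begin{proof}
The equation $|x-y|=|x'-y'|$ implies $y-y'=x-x'$ or $y+y'=x+x'$. Hence, by regularity, for all
$x,x'\in\Omega$,
\begin{equation}\label{pairs}
\bigl|\{(y,y')\in Q^2:\ |x-y|=|x'-y'|,\ (x,y)\neq(x',y')\}\bigr|\leq2L^2.
\end{equation}

(a) Remove one point $x'$ from $Q$. If $x'=x$, then $H_x$ does not change. Otherwise the term with
$y=x'$ disappears. Any other term changes only if $|x-y|=|x'-y'|$ for some $y'\in Q$, and then by
at most $4$. By (\ref{pairs}) the total change is at most $4+8L^2\leq12L^2$. Since subsets of
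regular sets are regular, we can pass in this way from both $Q$ and $Q'$ to $Q\cap Q'$.

(b) Let $m(s)$ be the number of $(x,y)\in U\times Q$ with $|x-y|=s$. We compare the contributions
of a given $s\geq1$ to $F(Q)-F(Q\setminus U)$ and to $\sum_{x\in U}H_x(Q)$. If $m(s)=0$, both
vanish. If $m(s)=1$, both equal $\Delta\phi_s(R_Q(s)-1)$. In general each is at most $4m(s)$ in
absolute value. The difference in (b) is thus at most $8\sum_sm(s)(m(s)-1)$, and by (\ref{pairs})
this is at most $16L^2|U|^2$.
\end{proof}

\begin{lemma}\label{gradient}
Outside a negligible event, $|H_x(\cS)|\leq13L^4\sqrt n$ for all $0<x<N$.
\end{lemma}

\begin{proof}
Fix $x$. We first estimate the mean
\[
EH_x(\cS)=\sum_{y\neq x}E\Bigl(1\{y\in\cS\}\,
\Delta\phi_{|x-y|}\bigl(R_{\cS\setminus\{x\}}(|x-y|)\bigr)\Bigr).
\]
By Lemma~\ref{regular}, the points $y$ that are not far from $\{x\}$, together with $y=x/2$ and
$y=(N+x)/2$, contribute $O(L)$. For every other $y$, Proposition~\ref{poisson} applies with
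$Y=\{y\}$ and $s=|x-y|$. Moreover, $P(x\in\cS\mid y\in\cS)=O(L^4/n)$ by Lemma~\ref{corr}, so
$R_{\cS\setminus\{x\}}(s)$ may be replaced by $R(s)$ at this cost. In view of (\ref{centred}), the
term belonging to $y$ is $O(\rho(\{y\})L^{11}/n)$. Since $\sum_y\rho(\{y\})\leq n$, we get
\[
EH_x(\cS)=O(L^{11}).
\]

Next define
\[
\tilde H_x(Q)=\min\bigl\{H_x(Q')+12L^2|Q\sdiff Q'|:\ Q'\text{ regular}\bigr\}.
\]
By Lemma~\ref{determ}(a), $\tilde H_x$ agrees with $H_x$ on regular sets. The function
$\tilde H_x/(12L^2)$ satisfies the assumption of Theorem~\ref{thconc}. As
$\tilde H_x(\emptyset)=0$, both $\tilde H_x(\cS)$ and $H_x(\cS)$ are $O(L^2n)$. Their means
therefore differ negligibly, by Lemma~\ref{regular}. Theorem~\ref{thconc} now gives
$|H_x(\cS)|\leq12L^4\sqrt n+O(L^{11})$ outside a negligible event. It remains to sum over $x$.
\end{proof}

We can now finish the proof of the theorem. Let $\mathcal G$ be the family of regular sets $Q$
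that contain $0$ and $N$ and satisfy $\max_x|H_x(Q)|\leq13L^4\sqrt n$. By Lemmas \ref{regular} and
\ref{gradient}, the event $\{\cS\notin\mathcal G\}$ is negligible. For $Q,Q'\in\mathcal G$ we
compare both $F(Q)$ and $F(Q')$ with $F(Q\cap Q')$ by means of Lemma~\ref{determ}(b). This gives
\begin{equation}\label{lip}
|F(Q)-F(Q')|\leq90L^6n\qquad\text{if }Q,Q'\in\mathcal G\text{ and }|Q\sdiff Q'|\leq2L^2\sqrt n.
\end{equation}

Let $F_0$ be a median of $F(\cS)$. Let $\mathcal A$ be either of the families
\[
\{Q\in\mathcal G:\ F(Q)\leq F_0\},\qquad\{Q\in\mathcal G:\ F(Q)\geq F_0\},
\]
and apply Theorem~\ref{thconc} to $g(Q)=\min_{Q'\in\mathcal A}|Q\sdiff Q'|$. Since
$P(g(\cS)=0)\geq1/4$, we must have $Eg(\cS)\leq L^2\sqrt n$. Hence $g(\cS)\leq2L^2\sqrt n$ outside
a negligible event.

Using this for both families, we see from (\ref{lip}) that $|F(\cS)-F_0|\leq90L^6n$ outside a
negligible event. As $F(\cS)=O(n^2)$, it follows that $F_0=EF(\cS)+O(L^6n)$. By (\ref{meanF}),
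\[
|F(\cS)|\leq CL^{11}n\leq Cn\ell^{55}
\]
outside a negligible event. Together with (\ref{decomp}) and Lemma~\ref{smooth}, this proves
(\ref{lin}).\qed

\section{Proof of Theorem \ref{thbe}}\label{sec7}
We use two known facts about a real $n\times n$ matrix $(c_{ij})$ whose row and column sums
vanish. By \citet{Hoeffding51}, the variable $\sum_ic_{ia_i}$ has mean $0$ and variance
$\tau^2=\sum_{i,j}c_{ij}^2/(n-1)$. By \citet{Bolthausen}, if $\tau>0$, then
\begin{equation}\label{bolt}
\sup_z\Bigl|P\Bigl(\sum_ic_{ia_i}\leq\tau z\Bigr)-\Phi(z)\Bigr|
\leq\frac{C}{n\tau^3}\sum_{i,j}|c_{ij}|^3.
\end{equation}

(a) Let $\bar w$ be the average of the $w(t_i)$, and take $c_{ij}=(w(t_i)-\bar w)(j-\mu)$. Then
$\sum_ic_{ia_i}=\Lambda_f$ and $|c_{ij}|\leq2n$. Since $w$ and $w'$ are bounded by absolute
constants,
\[
\tau^2=\frac{n(n+1)}{12}\sum_i\bigl(w(t_i)-\bar w\bigr)^2=\sigma_f^2n^3+O(n^2).
\]
The remainder $\Theta=T_f-m_fn^2-\Lambda_f$ is always $O(n^2)$. So Theorem~\ref{thlin} gives
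$(E\Theta^2)^{1/2}=O(n\ell^{55})$, and (\ref{moments}) follows.

Now let $\sigma_f>0$. Up to factors depending only on $\sigma_f$, the right-hand side of
(\ref{bolt}) is at most $n^{-1/2}$, and so is the error made in replacing $\tau$ by
$\sigma_fn^{3/2}$. Put $\varepsilon=K_3\ell^{55}/(\sigma_f\sqrt n)$. Adding $\Theta$ to
$\Lambda_f$ increases the distance between the standardized distribution function and $\Phi$ by at
most
\[
\varepsilon/\sqrt{2\pi}+P\bigl(|\Theta|>\varepsilon\sigma_fn^{3/2}\bigr).
\]
The last probability is negligible by Theorem~\ref{thlin}. This proves (\ref{be}).

(b) For $f(r)=1_{\{r\geq1\}}$ we have $\psi(\lambda)=1-e^{-\lambda}$ and
$w(t)=2-e^{-2t}-e^{-2(1-t)}$. Hence $m_f=(1+e^{-2})/4$ and
\[
12\sigma_f^2=\frac{1-e^{-4}}2+2e^{-2}-(1-e^{-2})^2=\frac{8e^{-2}-3e^{-4}-1}{2}.
\]
For this $f$, Theorem~\ref{thlin} is the expansion (\ref{intro}).\qed

\begin{thebibliography}{20}

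\bibitem[arXiv:2612.43290(2026)]{GroupCLT}
arXiv:2612.43290 (2026).
A central limit theorem for the number of distinct partial sums of a random ordering of a finite
abelian group. Preprint.

\bibitem[Azuma(1967)]{Azuma}
\textsc{Azuma, K.} (1967).
Weighted sums of certain dependent random variables.
\textit{T\^ohoku Math. J.} \textbf{19} 357--367.

\bibitem[Beker(2026)]{Beker}
\textsc{Beker, A.} (2026).
On the number of distinct partial sums in random orderings of finite abelian groups.
Preprint, arXiv:2612.41925.

\bibitem[Bolthausen(1984)]{Bolthausen}
\textsc{Bolthausen, E.} (1984).
An estimate of the remainder in a combinatorial central limit theorem.
\textit{Z. Wahrsch. verw. Gebiete} \textbf{66} 379--386.

\bibitem[Erd\H{o}s(1977)]{Erdos}
\textsc{Erd\H{o}s, P.} (1977).
Problems and results on combinatorial number theory III.
In \textit{Number Theory Day}. Lecture Notes in Math. \textbf{626} 43--72. Springer, Berlin.

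\bibitem[Hegyv\'ari(1986)]{Hegyvari}
\textsc{Hegyv\'ari, N.} (1986).
On consecutive sums in sequences.
\textit{Acta Math. Hungar.} \textbf{48} 193--200.

\bibitem[Hoeffding(1951)]{Hoeffding51}
\textsc{Hoeffding, W.} (1951).
A combinatorial central limit theorem.
\textit{Ann. Math. Statist.} \textbf{22} 558--566.

\bibitem[Hoeffding(1963)]{Hoeffding63}
\textsc{Hoeffding, W.} (1963).
Probability inequalities for sums of bounded random variables.
\textit{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem[Impagliazzo and Naor(1996)]{IN}
\textsc{Impagliazzo, R. and Naor, M.} (1996).
Efficient cryptographic schemes provably as secure as subset sum.
\textit{J. Cryptology} \textbf{9} 199--216.

\bibitem[Kim and Vu(2000)]{KimVu}
\textsc{Kim, J. H. and Vu, V. H.} (2000).
Concentration of multivariate polynomials and its applications.
\textit{Combinatorica} \textbf{20} 417--434.

\bibitem[Konieczny(2021)]{Konieczny}
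\textsc{Konieczny, J.} (2021).
On consecutive sums in permutations.
\textit{J. Comb.} \textbf{12} 413--477. Also arXiv:1504.07156.

\bibitem[Lindvall(1992)]{Lindvall}
\textsc{Lindvall, T.} (1992).
\textit{Lectures on the Coupling Method}. Wiley, New York.

\bibitem[Maurey(1979)]{Maurey}
\textsc{Maurey, B.} (1979).
Construction de suites sym\'etriques.
\textit{C. R. Acad. Sci. Paris S\'er. A} \textbf{288} 679--681.

\bibitem[Neyman(1982)]{Neyman}
\textsc{Neyman, A.} (1982).
Renewal theory for sampling without replacement.
\textit{Ann. Probab.} \textbf{10} 464--481.

\end{thebibliography}
\end{document}
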